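\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1 - #2}:}
\newcommand{\OO}{\mathcal O}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Leb}{Leb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Spectral gap at every coupling strength]{The spectral gap of harmonic chains with next-to-nearest-neighbour interactions at every coupling strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a pinned chain of $N$ harmonic oscillators with next-to-nearest-neighbour interactions of strength $\omega$ and Langevin heat baths at its ends. For a simplified version of this chain, Becker, Menegaki and Yu \cite{BMY} showed that the spectral gap of the Fokker-Planck operator has order $N^{-3}$ for small $\omega$ and is $\OO(N^{-4})$ at $\omega=1/4$. We determine the gap up to constant factors for every $\omega$ for which the chain is stable, and for arbitrary friction. For $|\omega|<1/4$ it is asymptotic to an explicit multiple of $N^{-3}$. At $\omega=\pm1/4$ it is asymptotic to an explicit multiple of $N^{-5}$ under Dirichlet and of $N^{-7}$ under Neumann boundary conditions. For $|\omega|>1/4$ and two baths its typical order is $N^{-3}(\log N)^{-2}$, but for every such $\omega$ it is $\OO(N^{-5})$ along a subsequence.
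\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A chain of oscillators whose ends are kept at different temperatures is one of the simplest microscopic models of heat conduction, see the survey \cite{BLR}. For harmonic forces, Rieder, Lebowitz and Lieb \cite{RLL} computed the stationary state and found that Fourier's law fails. For anharmonic forces, steady states and exponential convergence at a fixed number $N$ of oscillators were obtained in \cite{EPR,RBT}.

Villani \cite[Section 9.2]{Vil} asked how the rate of convergence depends on $N$. For nearest-neighbour chains, Menegaki \cite{Men} obtained a rate $cN^{-3}$, and Becker and Menegaki \cite{BM} proved that this is the exact order of the harmonic spectral gap. Lu \cite{Lu} has recently proved logarithmic Sobolev inequalities and entropy decay on the same time scale for weakly anharmonic nearest-neighbour chains.

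The work closest to ours is that of Becker, Menegaki and Yu \cite{BMY}, who added a next-to-nearest-neighbour interaction of strength $\omega$ and found a transition at $|\omega|=1/4$. Beyond this value there is a dense set of couplings for which some finite Dirichlet chain has no gap. For a Dirichlet chain with one bath and one boundary term removed, they proved that the gap has order $N^{-3}$ if $\omega$ is sufficiently small, and that it is $\OO(N^{-4})$ if $\omega=1/4$ \cite[Theorem 2]{BMY}. They expected the order $N^{-3}$ on all of $[-1/4,1/4)$. Their numerics suggested $N^{-5}$ at $\omega=1/4$ and showed irregular oscillations for $\omega>1/4$. We know of no later progress on these questions.

In this article we find the order of the gap for all couplings, including Neumann chains and chains with two baths. For $|\omega|\le1/4$ we also compute the leading constant. This confirms the exponent $5$ and the exponent $3$ on the open interval, and it disproves the exponent $3$ at $\omega=-1/4$. For $|\omega|>1/4$ we express the oscillations through a Diophantine quantity and deduce the typical and the extreme size of the gap.

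The exponents $5$ and $7$ have been found before, by numerical and perturbative arguments, at critical points of open fermionic chains \cite{PP,KP}. The frequency of the clamped beam, which enters our critical constants, is familiar from Parter's work on extreme eigenvalues of Toeplitz matrices \cite{Par}.

\subsection{Chain of oscillators with next-to-nearest-neighbour interactions}
The oscillators have unit mass and are labelled by $[N]=\{1,\dots,N\}$. Their potential energy is $\frac12\langle q,Bq\rangle$, where
\[
\langle q,Bq\rangle=\eta\sum_i q_i^2+\sum_i(q_i-q_{i+1})^2+\omega\sum_i(q_i-q_{i+2})^2,\qquad \eta>0 .
\]
Under Neumann boundary conditions the sums run over the bonds inside $[N]$. Under Dirichlet boundary conditions they run over the bonds inside $\{0,\dots,N+1\}$, with $q_0=q_{N+1}=0$. Let $A$ be the adjacency matrix of the path $[N]$, let $\Pi_a=e_ae_a^T$, and put
\[
\nu(x)=\eta+(2-x)+\omega(4-x^2),\qquad \Sigma=\nu([-2,2]).
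\]
The Dirichlet matrix is then $B=\nu(A)-2\omega(\Pi_1+\Pi_N)$. We call $\omega$ \emph{admissible} if $\min\Sigma>0$, which means that the infinite chain is strictly stable. The admissible couplings form an open half-line containing $[-1/4,\infty)$.

The sites $a\in F\subset\{1,N\}$ are coupled to baths with temperatures $T_a>0$ and frictions $\gamma_a>0$. We set $\gamma_a=0$ for $a\notin F$ and $\Gamma=\gamma_1\Pi_1+\gamma_N\Pi_N$. The generator and its drift matrix are
\[
\mathcal L=\langle p,\nabla_q\rangle-\langle Bq+\Gamma p,\nabla_p\rangle+\sum_{a\in F}\gamma_aT_a\partial_{p_a}^2,
\qquad M=\begin{pmatrix}\Gamma&-I\\ B&0\end{pmatrix}.
\]
The spectral gap is $g(N)=\min\{\Re\lambda:\lambda\in\Spec M\}$, see Section \ref{ss:OU}. We treat four configurations:
\begin{itemize}
\item[(D2)] Dirichlet boundary conditions and $F=\{1,N\}$;
\item[(D1)] Dirichlet boundary conditions and $F=\{1\}$;
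\item[(T)] the truncated matrix $B=\nu(A)-2\omega\Pi_1$ and $F=\{1\}$;
\item[(N2)] Neumann boundary conditions and $F=\{1,N\}$.
\end{itemize}
The gap estimates of \cite[Theorem 2]{BMY} concern (T). The word ``Dirichlet'' will refer to the first three configurations.

\subsection{Main results}
We put $x_j=2\cos(\pi j/n)$, where $n$, the index set $I_0$ and the weights $w_j$ are given by
\[
\begin{array}{llll}
\text{Dirichlet:}& n=N+1,& I_0=\{1,\dots,n-1\},& w_j=\frac2n\sin^2\frac{\pi j}n;\\[4pt]
\text{Neumann:}& n=N-1,& I_0=\{0,\dots,n\},& w_0=w_n=\frac1n,\ \ w_j=\frac2n\text{ otherwise}.
\end{array}
\]
Two kinds of decay rates compete. The first belongs to the ends of the band $\Sigma$. With $\varepsilon=\big|1-4|\omega|\big|+N^{-2}$, it is
\[
g_0(N)=\varepsilon N^{-3}\ \text{ (Dirichlet)},\qquad g_0(N)=\varepsilon^2N^{-3}\ \text{ (Neumann)}.
\]
The second belongs to pairs $i\ne j$ of modes with almost the same frequency. With $\delta_{ij}=|x_i+x_j+1/\omega|$, we define
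\[
r_{ij}=\frac{w_iw_j}{(w_i+w_j)^3}(x_i-x_j)^2\delta_{ij}^2,\qquad
\hat r_{ij}=r_{ij}\min\Big\{1,\frac{\delta_{ij}^2}{(w_i+w_j)^2}\Big\}.
\]
Taking minima over distinct $i,j\in I_0$, we set
\[
r(N)=\begin{cases}\min_{i-j\text{ even}}r_{ij}&\text{in (D2) and (N2)},\\
\min_{i-j\text{ even}}\hat r_{ij}&\text{in (D1)},\\
\min_{i,j}r_{ij}&\text{in (T)}.\end{cases}
\]

\begin{theo}[Order of the gap for all couplings]\label{t:order}
Fix $\eta$, the frictions, and a compact interval $K$ of admissible couplings. In each of the four configurations there is $N_0$ such that, uniformly in $N\ge N_0$ and $\omega\in K$,
\[
g(N)\asymp\begin{cases}g_0(N)&\text{if }|\omega|\le1/4,\\ \min\{g_0(N),r(N)\}&\text{if }|\omega|\ge1/4.\end{cases}
\]
\end{theo}

To state the leading constants for $|\omega|\le1/4$, let $E_\pm=\nu(\pm2)$, so that $E_+=\eta$ and $E_-=\eta+4$. Put $d_\pm=\sqrt{1\pm4\omega}$ and
\[
S_\pm=\begin{cases}\displaystyle\sum_{a\in F}\frac{\gamma_a}{1+4\gamma_a^2E_\pm(1+d_\pm)^{-2}}&\text{(Dirichlet)},\\[14pt]
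\displaystyle\sum_{a\in F}\frac{\gamma_a}{(1\mp1)^2+\gamma_a^2E_\pm}&\text{(Neumann)}.\end{cases}
\]
Let $t_1\approx4.730$ and $t_2\approx3.927$ be the smallest positive roots of $\cos t\cosh t=1$ and of $\tan t=\tanh t$, respectively.

\begin{theo}[Exact asymptotics]\label{t:exact}
Fix $\eta$, the frictions and $\omega$.
\begin{itemize}
\item[(i)] If $|\omega|<1/4$, then
\[
N^3g(N)=\begin{cases}\pi^2\min_\pm d_\pm^2S_\pm+\OO(N^{-1})&\text{(Dirichlet)},\\
\pi^2\min_\pm d_\pm^4S_\pm+\OO(N^{-1})&\text{(Neumann)}.\end{cases}
\]
\item[(ii)] If $\omega=\mp1/4$, then as $N\to\infty$
\[
\begin{array}{ll}
N^5g(N)\to\frac12t_1^4\,S_\pm&\text{in \textup{(D2)} and \textup{(D1)}},\\[3pt]
N^5g(N)\to\frac12t_2^4\,S_\pm&\text{in \textup{(T)}},\\[3pt]
N^7g(N)\to\frac18t_1^6\tanh^2(t_1/2)\,S_\pm&\text{in \textup{(N2)}}.
\end{array}
\]
\end{itemize}
\end{theo}

\begin{theo}[The supercritical phase]\label{t:super}
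Let $K$ be a compact interval of admissible couplings, disjoint from $[-1/4,1/4]$. In \textup{(D2)}, \textup{(N2)} and \textup{(T)} the following hold.
\begin{itemize}
\item[(i)] \emph{Typical size.} There is $C$ such that for every $Q\ge1$
\[
\limsup_{N\to\infty}\ \Leb\big\{\omega\in K:\ N^3(\log N)^2g(N)\notin[Q^{-2},Q^2]\big\}\le C/Q .
\]
\item[(ii)] \emph{Extreme size.} For every $\omega\in K$ we have $\liminf N^5g(N)<\infty$. For almost every $\omega\in K$ and every $\alpha>4$ we have $g(N)\ge N^{-5}(\log N)^{-\alpha}$ for all large $N$.
\end{itemize}
In \textup{(D1)} we have $\liminf N^7g(N)<\infty$ for every $\omega\in K$.
\end{theo}

\begin{rem}
By Theorem \ref{t:order}, a long chain loses hypoellipticity exactly when $\omega=-1/(x_i+x_j)$ for one of the pairs in the definition of $r(N)$. For Dirichlet chains this resonance condition appears in \cite[Section 3.1]{BMY}. For Neumann chains it gives the dense set of couplings that was expected there. The examples $(N,\omega)=(5,\frac12)$ and $(7,\frac13)$ of \cite{BMY} are of this form.
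\end{rem}

\begin{rem}
Passing from (D1) to (T) does not change the order of the gap for $|\omega|\le1/4$, as anticipated in \cite{BMY}. By Theorem \ref{t:super}, it does change it for almost every admissible $\omega$ with $|\omega|>1/4$.
\end{rem}

\begin{rem}
We do not treat the Neumann chain with a single bath, nor the magnetic field of \cite[Theorem 1]{BMY}. We also do not claim that the power of the logarithm in Theorem \ref{t:super}(ii) is optimal.
\end{rem}

\smallsection{Notation}
We write $f\lesssim g$ or $f=\OO(g)$ if $|f|\le Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Constants may depend on $\eta$, the frictions and $K$, and $N$ is always large. For $u\in\mathbb C^N$ we put $|u|_F^2=\sum_{a\in F}|u_a|^2$. We set $s=1$ in the Dirichlet case and $s=-1$ in the Neumann case, so that $g_0(N)=\varepsilon^{(3-s)/2}N^{-3}$.

\section{The spectrum of the chain and its boundary values}

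\subsection{Hypoellipticity and the spectrum of the generator}\label{ss:OU}
Suppose that $\partial_t-\mathcal L$ is hypoelliptic and that $\Spec M$ lies in the open right half-plane. Then there is a unique invariant probability measure. By \cite[Theorem 3.1]{MPP}, the spectrum of $-\mathcal L$ on the associated $L^2$ space consists of the combinations of eigenvalues of $M$ with coefficients in $\mathbb N_0$. Its gap is therefore $g(N)$.

The eigenvalues of $M$ are the zeros of $P(\lambda)=\det(\lambda^2-\lambda\Gamma+B)$. A unit null vector $u$ of this matrix satisfies
\begin{equation}\label{e:quad}
\lambda^2-\lambda\langle u,\Gamma u\rangle+\langle u,Bu\rangle=0 .
\end{equation}
For $B>0$ this gives $g(N)\ge0$, with equality if and only if an eigenvector of $B$ vanishes on $F$. By Kalman's rank condition, this happens if and only if $\partial_t-\mathcal L$ is not hypoelliptic. From now on we only work with $P$.

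\subsection{Reduction to the boundary}
As in \cite{BM,BMY}, we regard the boundary terms as a low-rank perturbation of an explicit matrix. In the Neumann case we obtain that matrix by halving the two terminal masses. Let $W=I$ (Dirichlet) or $W=I-\frac12(\Pi_1+\Pi_N)$ (Neumann), and let $J=W^{-1}A$.

\begin{lemm}\label{l:rank}
For all $z\in\mathbb C$,
\begin{equation}\label{e:rank}
B-z=W(\nu(J)-z)-b_1\Pi_1-b_N\Pi_N .
\end{equation}
Here $b_1=b_N=2\omega$ in \textup{(D1)} and \textup{(D2)}, $(b_1,b_N)=(2\omega,0)$ in \textup{(T)}, and $b_1=b_N=\frac12(z-\eta)$ in \textup{(N2)}. The matrix $J$ has eigenvalues $x_j$, $j\in I_0$. Its eigenvectors $v_j$, orthonormal for $\langle\cdot,W\cdot\rangle$, satisfy $v_j(1)^2=w_j$ and $v_j(N)=\pm v_j(1)$, with a sign that alternates in $j$. Finally, $\Spec B\subset\Sigma$.
\end{lemm}

\begin{proof}
In the Dirichlet case \eqref{e:rank} is the definition of $B$, and $v_j(i)=\sqrt{2/n}\sin(\pi ij/n)$. If $\omega\ge0$, then $\eta\le B\le\nu(A)$, so $\Spec B\subset\Sigma$. The case $\omega<0$ follows because conjugation by $\operatorname{diag}((-1)^i)$ maps $B(\omega)$ to $2\eta+4-B(-\omega)$, and $\Sigma(\omega)=2\eta+4-\Sigma(-\omega)$.

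In the Neumann case $(Ju)_i=u_{i-1}+u_{i+1}$, where $u$ is extended evenly about the sites $1$ and $N$. Hence $v_j(i)=\sqrt{w_j}\cos(\pi(i-1)j/n)$. The rows $2,\dots,N-1$ of $\nu(J)-\eta$ equal those of $B-\eta$, and the rows $1$ and $N$ are twice those of $B-\eta$. Thus $B-\eta=W(\nu(J)-\eta)$, which is \eqref{e:rank}. It also gives $\langle u,(B-\eta)u\rangle\in\langle u,Wu\rangle(\Sigma-\eta)$. Since $0<W\le I$ and $\eta\in\Sigma$, we get $\Spec B\subset\Sigma$.
\end{proof}

Let $I_\pm=\{j:v_j(N)=\pm v_j(1)\}$ be the two parity classes. We call $I_0,I_+,I_-$ \emph{sectors}, and the points $x_j$, $j\in I$, the \emph{poles} of the sector $I$. We put $\ell=n$ for $I_0$ and $\ell=n/2$ for $I_\pm$. With $\hat w_j=nw_j/\ell$ and $\nu_j=\nu(x_j)$, we define
\[
G(z)=\sum_{j\in I}\frac{\hat w_j}{\nu_j-z},\qquad m(y)=\sum_{j\in I}\frac{\hat w_j}{y-x_j},\qquad h(y)=m(y)-\frac{1+s}4\,y .
\]
A subscript $0$ or $\pm$ indicates the sector. Note that $G_0=\frac12(G_++G_-)$.

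Suppose $W(\nu(J)-z)u=f_1e_1+f_Ne_N$ with $z\notin\{\nu_j\}$, and put $f_\pm=\frac12(f_1\pm f_N)$. Expanding in the $v_j$ gives
\begin{equation}\label{e:bv}
\begin{gathered}
u_1=G_+f_++G_-f_-,\qquad u_N=G_+f_+-G_-f_-,\\
\langle u,Wu\rangle=2G_+'|f_+|^2+2G_-'|f_-|^2\quad\text{if $z$ is real}.
\end{gathered}
\end{equation}
With $z=-\lambda^2$ and $\theta_a=b_a+\gamma_a\lambda$, Sylvester's determinant identity therefore yields
\begin{equation}\label{e:sec}
\begin{gathered}
P(\lambda)=\mathcal D\,\det W\prod_{j\in I_0}(\nu_j-z),\\
\mathcal D=1-\tfrac12(\theta_1+\theta_N)(G_++G_-)+\theta_1\theta_NG_+G_- .
\end{gathered}
\end{equation}

These functions are explicit. For $y=2\cos k$ and any $j\in I$,
\begin{equation}\label{e:h}
h(y)=-(\sin k)^s\cot\big(\ell(k-\pi j/n)\big),\qquad\text{so that}\qquad h_+h_-=-(\sin k)^{2s}.
\end{equation}
Indeed, both sides of the first identity are rational in $y$, they have the same simple poles and residues, and their difference vanishes at infinity. Let $y$ and $\tilde y=-1/\omega-y$ be the two roots of $\nu(\cdot)=z$. Partial fractions give
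\begin{equation}\label{e:pf}
\frac1{\nu(x)-z}=\frac1{\omega(y-\tilde y)}\Big(\frac1{y-x}-\frac1{\tilde y-x}\Big),
\end{equation}
and hence
\begin{equation}\label{e:GH}
G(z)=\frac{m(y)-m(\tilde y)}{1+2\omega y},\qquad H(z):=\omega G(z)-\frac{1+s}4=\frac{h(y)-h(\tilde y)}{y-\tilde y}.
\end{equation}
For $\omega=0$ the first formula holds with $m(\tilde y)$ replaced by $0$.

We measure the distance to the points $\pm2$ by
\[
\sigma(y)=\big(\big|2-|y|\big|+n^{-2}\big)^{1/2},\qquad \sigma_j=\sigma(x_j)\asymp\sin(\pi j/n)+1/n .
\]
The function $\sigma^2$ is $1$-Lipschitz. The definition of $w_j$ and the product formula for a difference of cosines give
\begin{equation}\label{e:space}
w_j\asymp\sigma_j^{1+s}/n,\qquad |x_i-x_j|\gtrsim|i-j|(\sigma_i+\sigma_j)/n .
\end{equation}
The critical point $x_*=-1/(2\omega)$ of $\nu$ is the midpoint of $y$ and $\tilde y$. For $|\omega|\ge1/20$ we have $\sigma(x_*)^2\asymp\varepsilon$. The estimates on $m$ and $h$ that we need are collected in Lemma \ref{l:A} in the appendix.

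\subsection{Reduction to real energies}
For $E\in\Sigma$ define
\[
\rho(E)=\min\big\{|u|_F^2+|(B-E)u|^2:\ |u|=1,\ (B-E)u\text{ is supported in }F\big\}.
\]
This is a quantitative form of the Hautus observability test \cite{Hau}. Clearly $\rho\lesssim1$. For a sector $I$ put
\[
\rho_I(E)=\frac{1+G(E)^2}{G'(E)},
\]
and abbreviate this to $\rho_0$ or $\rho_\pm$. By \eqref{e:rank} and \eqref{e:bv}, for $E\notin\{\nu_j\}$,
\begin{equation}\label{e:rhosec}
\rho\asymp\min\{\rho_+,\rho_-\}\ \text{ in (D2) and (N2)},\qquad \rho\asymp\rho_0\ \text{ in (T)}.
\end{equation}
The next proposition compares $g(N)$ with $\rho$ without locating the eigenvalues of $M$. The function $\tau$ in its proof is the Wigner time delay of scattering theory, see \cite{FS}.

\begin{prop}\label{p:red}
Suppose $g(N)>0$. Then $\rho$ is continuous on $\Sigma$, and the following hold.
\begin{itemize}
\item[(a)] Real eigenvalues of $M$ are $\gtrsim1$. A non-real eigenvalue $\lambda$ satisfies $|\lambda|^2\in\Sigma$ and $\Re\lambda\gtrsim\rho(|\lambda|^2)$.
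\item[(b)] For every $E\in\Sigma$ we have $\min\{g(N),\varepsilon N^{-2}\}\lesssim\rho(E)$.
\end{itemize}
\end{prop}

\begin{proof}
\step{1}{The time delay} For $\beta>0$ let $R=(B-\beta^2-i\beta\Gamma)^{-1}$. Counting eigenvalues with multiplicity, put
\[
\tau(\beta)=\sum_{\lambda\in\Spec M}\frac{\Re\lambda}{|i\beta-\lambda|^2}=-\Re\frac{P'(i\beta)}{P(i\beta)}=-\frac d{d\beta}\arg P(i\beta).
\]
We have $(P'/P)(i\beta)=\tr((2i\beta-\Gamma)R)$ and $R-R^*=2i\beta R\Gamma R^*$. Hence
\[
\tau(\beta)=2\beta^2\tr(R\Gamma R^*)+\Re\tr(\Gamma R).
\]
Let $\beta^2\in\Sigma$. The vectors $u$ with $(B-\beta^2)u$ supported in $F$ are exactly the vectors $u=R\phi$ with $\phi$ supported in $F$. In particular $\rho$ is continuous. The imaginary part of $\langle u,\phi\rangle$ has modulus $\beta\langle u,\Gamma u\rangle$, so $|u|_F\lesssim|\phi|$. It follows that $\tr(\Gamma R)=\OO(1)$ and $|\phi|^2\asymp|u|_F^2+|(B-\beta^2)u|^2$. Therefore
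\begin{equation}\label{e:tau}
1+\tau(\beta)\asymp1/\rho(\beta^2).
\end{equation}

\step{2}{Proof of (a)} The claim on real eigenvalues follows from \eqref{e:quad} and $\Spec B\subset\Sigma$. If $\Im\lambda>0$, then \eqref{e:quad} gives $|\lambda|^2=\langle u,Bu\rangle\in\Sigma$. Moreover $\big|i|\lambda|-\lambda\big|^2\le2(\Re\lambda)^2$, so $\tau(|\lambda|)\ge1/(2\Re\lambda)$. Now use \eqref{e:tau}.

\step{3}{Counting eigenvalues of $B$} If $x_j$ and $x_{j+1}$ are not separated by $x_*$, then
\[
|\nu_j-\nu_{j+1}|=|x_j-x_{j+1}|\,|1+\omega(x_j+x_{j+1})|\gtrsim\varepsilon n^{-2}.
\]
For $|\omega|\le1/20$ this is immediate from \eqref{e:space}. For $|\omega|\ge1/20$ the product is
\[
\gtrsim\frac{\sigma_j}n\Big(\frac{\sigma_j}n+|x_j-x_*|\Big)\ge\frac{\sigma_j^2+|x_j-x_*|}{n^2}\ge\frac{\sigma(x_*)^2}{n^2}.
\]
By \eqref{e:rank}, the number of eigenvalues of $B$ below any real $E$ differs from $\#\{j:\nu_j<E\}$ by at most two. So an interval of length $\OO(\varepsilon N^{-2})$ contains $\OO(1)$ eigenvalues of $B$.

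\step{4}{Proof of (b)} For $\beta^2\notin\Spec B$,
\[
P(i\beta)=\det(B-\beta^2)\det\big(I-i\beta\,\Gamma^{1/2}(B-\beta^2)^{-1}\Gamma^{1/2}\big).
\]
The first determinant is real. The second is a product of at most two continuous factors with real part $1$. Thus $\int\tau\le2\pi$ over any interval on which $\beta^2$ avoids $\Spec B$.

Let $\beta_0=\sqrt E$ and $r=\min\{g(N),\varepsilon N^{-2}\}$. Step 3 gives $\int_{\beta_0}^{\beta_0+r}\tau\lesssim1$. On this interval $|i\beta-\lambda|\le2|i\beta_0-\lambda|$ for all $\lambda\in\Spec M$, so $\tau(\beta)\ge\tau(\beta_0)/4$. Hence $r\tau(\beta_0)\lesssim1$, and (b) follows from \eqref{e:tau}.
\end{proof}

\section{Order of the spectral gap}

In this section $E\in\Sigma$. The roots $y,\tilde y$ of $\nu(\cdot)=E$ are then real, and one of them lies in $[-2,2]$. If $|\omega|\ge1/20$, both lie in $[-22,22]$. We shall use two elementary facts. First, for $|\omega|\ge1/20$ and every real $x$,
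\begin{equation}\label{e:eps}
\varepsilon\lesssim\max\{\sigma(x),\sigma(2x_*-x)\}^2 .
\end{equation}
Indeed, the right side is at least $\sigma(x_*)^2$ if the two points have the same sign, and at least $|x_*|\gtrsim1$ otherwise. Second, for real $x,\tilde x$ with $\sigma(x)\le\sigma(\tilde x)$,
\begin{equation}\label{e:sep}
|x-\tilde x|\gtrsim\sigma(\tilde x)/n\quad\Longrightarrow\quad|x-\tilde x|\,\sigma(x)\gtrsim\sigma(\tilde x)^2/n .
\end{equation}
This is clear if $\sigma(x)\ge\frac12\sigma(\tilde x)$. Otherwise $|x-\tilde x|\ge\frac34\sigma(\tilde x)^2$, and $\sigma(x)\ge1/n$.

\subsection{Lower bounds}
Since $\rho$ is continuous when $g(N)>0$, we may omit finitely many energies. In this subsection we assume $E\notin\{\nu_j\}$, $y\ne\tilde y$, and, in (D1), $H_\pm(E)\ne0$. When $|\omega|\ge1/20$ we label the roots so that $\sigma:=\sigma(y)\le\tilde\sigma:=\sigma(\tilde y)$. For a given sector we then put
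\[
\Delta=|y-\tilde y|,\qquad\mu=\max\{|h(y)|,|h(\tilde y)|\},\qquad\mu_0=\max\{\sigma^s,\tilde\sigma^s\}.
\]
Squaring \eqref{e:pf} and using Lemma \ref{l:A}(c), we find
\begin{equation}\label{e:Gprime}
G'(E)\lesssim\frac{|m'(y)|+|m'(\tilde y)|}{\Delta^2}\lesssim\frac{n(\mu_0^2+\mu^2)}{\sigma^{1+s}\Delta^2}.
\end{equation}

\begin{lemm}[Resonant energies]\label{l:res}
Let $|\omega|\ge1/20$. For every $c_0>0$ there is $C_1$ with the following property. Suppose that
\[
\Delta\ge c_0\tilde\sigma/n,\qquad\mu\ge C_1\mu_0,\qquad|h(y)-h(\tilde y)|\le\mu/2 .
\]
Then $|\omega|>1/4$, and there are distinct $i,j\in I$ with
\[
\delta_{ij}\lesssim\frac{w_i+w_j}\mu,\qquad r_{ij}\lesssim\frac{\sigma^{1+s}\Delta^2}{n\mu^2}.
\]
\end{lemm}

\begin{proof}
Both values of $|h|$ are at least $\mu/2$. By Lemma \ref{l:A}(d) there are poles $x_i,x_j$ with $\sigma_i\asymp\sigma$, $\sigma_j\asymp\tilde\sigma$ and
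\[
|y-x_i|\lesssim\frac{w_i}\mu\lesssim\frac{\sigma}{C_1n},\qquad|\tilde y-x_j|\lesssim\frac{w_j}\mu\lesssim\frac{\tilde\sigma}{C_1n}.
\]
For large $C_1$ both distances are at most $\Delta/4$. Then $x_*$ lies strictly between $x_i$ and $x_j$, so $i\ne j$ and $|\omega|>1/4$. The two bounds follow from $\delta_{ij}=|x_i+x_j-y-\tilde y|$ and $|x_i-x_j|\le2\Delta$.
\end{proof}

\begin{prop}\label{p:low}
Let $I$ be a sector.
\begin{itemize}
\item[(i)] Fix $\omega_0<1/4$. If $|\omega|\le\omega_0$ and $y$ is the root in $[-2,2]$, then $\rho_I(E)\gtrsim\sigma(y)^2/n$, with a constant depending on $\omega_0$.
\item[(ii)] Let $|\omega|\ge1/20$. Then either $\rho_I(E)\gtrsim\tilde\sigma^{3-s}n^{-3}\gtrsim g_0(N)$, or $|\omega|>1/4$ and $\rho_I(E)\gtrsim r_{ij}$ for some distinct $i,j\in I$.
\end{itemize}
\end{prop}

\begin{proof}
In (i) we have $|\nu_j-E|\asymp|y-x_j|$, so $G'\asymp|m'(y)|$. The root $\tilde y$ stays away from $[-2,2]$, so \eqref{e:GH} gives $1+G^2\asymp1+h(y)^2$. The claim follows from Lemma \ref{l:A}(c).

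In (ii), the inequality $\tilde\sigma^{3-s}n^{-3}\gtrsim g_0(N)$ is \eqref{e:eps}. Let $c_0$ be a small constant.

\step{1}{Close roots, $\Delta\le c_0\tilde\sigma/n$} Here $\sigma(x_*)\asymp\tilde\sigma$. We apply Lemma \ref{l:A} at the point $x_*$, with closest pole $x_i$. For $j\ne i$ and $c_0$ small,
\[
|\nu_j-E|=|\omega|\,\big|(x_j-x_*)^2-\Delta^2/4\big|\asymp(x_j-x_*)^2\gtrsim\tilde\sigma^2/n^2 .
\]
So the terms $j\neq i$ contribute $\OO(n\tilde\sigma^{s-1})$ to $G$ and $\OO(n^3\tilde\sigma^{s-3})$ to $G'$. If $|x_*|>2+n^{-2}$, the same holds for $j=i$ by Lemma \ref{l:A}(b). Otherwise $\hat w_i\asymp\tilde\sigma^{1+s}/n$, and
\[
\frac{\hat w_i}{(\nu_i-E)^2}=\frac{\big(G+\OO(n\tilde\sigma^{s-1})\big)^2}{\hat w_i}\lesssim n^3\tilde\sigma^{s-3}(1+G^2).
\]
In both cases $\rho_I\gtrsim\tilde\sigma^{3-s}n^{-3}$.

\step{2}{Separated roots, $\Delta\ge c_0\tilde\sigma/n$} Since $1+G^2\asymp1+H^2$, the formulas \eqref{e:GH} and \eqref{e:Gprime} give
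\[
\rho_I\gtrsim\frac{\sigma^{1+s}}n\cdot\frac{\Delta^2+(h(y)-h(\tilde y))^2}{\mu_0^2+\mu^2}.
\]
If $\mu\le C_1\mu_0$, this is $\gtrsim(\Delta\sigma)^2\tilde\sigma^{-1-s}/n$, which is $\gtrsim\tilde\sigma^{3-s}n^{-3}$ by \eqref{e:sep}. If $\mu\ge C_1\mu_0$ and $|h(y)-h(\tilde y)|\ge\mu/2$, it is $\gtrsim\sigma^{1+s}/n\ge n^{-3}$. In the remaining case Lemma \ref{l:res} applies, and $\rho_I\gtrsim\sigma^{1+s}\Delta^2/(n\mu^2)\gtrsim r_{ij}$.
\end{proof}

The configuration (D1) is not covered by \eqref{e:rhosec}. There, $(B-E)u$ is supported at site $1$ exactly when $f_N=2\omega u_N$ in \eqref{e:bv}, that is, when $H_+f_+=H_-f_-$. Taking $f_\pm=1/H_\pm$ we get $(B-E)u=-4e_1$, and so
\begin{equation}\label{e:D1}
\rho(E)=\frac{16+(U_++U_-)^2}{2G_+'/H_+^2+2G_-'/H_-^2},\qquad U_\pm=\frac{G_\pm}{H_\pm}.
\end{equation}
Moreover $h_+h_-(y)=y^2/4-1$ by \eqref{e:h}. The divided difference of this identity at $y,\tilde y$ is
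\begin{equation}\label{e:id}
H_+h_-(y)+H_-h_+(\tilde y)=-\frac1{4\omega},
\end{equation}
and the same holds with the subscripts $+$ and $-$ exchanged.

\begin{prop}\label{p:D1}
In \textup{(D1)}, either $\rho(E)\gtrsim\min_\pm\rho_\pm(E)$, or $|\omega|>1/4$ and $\rho(E)\gtrsim\hat r_{ij}$ for some distinct $i,j$ of equal parity.
\end{prop}

\begin{proof}
Since $1+G_\pm^2\asymp H_\pm^2+G_\pm^2$, we have $G_\pm'/H_\pm^2\asymp(1+U_\pm^2)/\rho_\pm$. Put $L=1+\min_\pm|U_\pm|$. Then $1+|U_\pm|\le L(1+|U_++U_-|)$ for both signs, and \eqref{e:D1} gives
\begin{equation}\label{e:L}
\rho\gtrsim L^{-2}\min\{\rho_+,\rho_-\}.
\end{equation}

Let $|\omega|\le1/20$ and $y\in[-2,2]$. By \eqref{e:h}, one of the two sectors has $|m(y)|\le2$. Also $|m(\tilde y)|\le1/16$, because $|\tilde y|\ge18$ and $\sum_{j\in I}\hat w_j=1$. In that sector $|G|\le3$ and $|H|\ge1/3$, so $L\lesssim1$.

Let $|\omega|\ge1/20$ and $\Lambda=\max_\pm|H_\pm|$. Then $L\lesssim1+1/\Lambda$, so we may assume that $\Lambda$ is smaller than any given constant. We have
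\[
H=-\frac12-\sum_{j\in I}\frac{\hat w_j}{(y-x_j)(\tilde y-x_j)}.
\]
Thus $\Lambda<1/2$ forces a pole of each parity to lie between $y$ and $\tilde y$. If $x_l$ is one of them, then $\Delta\gtrsim\sigma_l/n$ by \eqref{e:space}, and $\tilde\sigma^2\le\sigma_l^2+\Delta\lesssim n^2\Delta^2$. So $\Delta\ge c_0\tilde\sigma/n$ for an absolute constant $c_0$.

Choose the parity sector with the larger value of $\mu$. By \eqref{e:id}, $\mu\gtrsim1/\Lambda$. Also $|h(y)-h(\tilde y)|\le\Lambda\Delta$. For small $\Lambda$, Lemma \ref{l:res} therefore applies. Combining it with \eqref{e:L}, $L\lesssim\mu$ and \eqref{e:Gprime} for both parities, we get
\[
\rho\gtrsim\frac1{\mu^2}\cdot\frac{\sigma^2\Delta^2}{n\mu^2}\gtrsim\frac{\delta_{ij}^2}{(w_i+w_j)^2}\,r_{ij}\ge\hat r_{ij}.\qedhere
\]
\end{proof}

\subsection{Upper bounds}

\begin{prop}\label{p:up}
Suppose that $\omega\neq0$ and that the $\nu_j$ are distinct. Then $\inf_\Sigma\rho\lesssim g_0(N)$. If $|\omega|\ge1/4$, then also $\inf_\Sigma\rho\lesssim r(N)$.
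\end{prop}

\begin{proof}
Call $E$ a \emph{test energy} of the sector $I$ if $H(E)=0$. Between two consecutive values $\nu_j$, $j\in I$, the function $G$ increases from $-\infty$ to $\infty$, so there is a test energy. Unless stated otherwise we use $I=I_0$ in (T) and $I=I_\pm$ in the other configurations. At a test energy,
\begin{equation}\label{e:test}
\rho(E)\lesssim\frac1{\omega^2G'(E)}\ \text{ (Dirichlet)},\qquad\rho(E)\lesssim\frac1{G'(E)}\ \text{ (Neumann)}.
\end{equation}
Outside (D1) this follows from \eqref{e:rhosec}. In (D1) it holds because the vector in \eqref{e:bv} with $f_\pm=1$, $f_\mp=0$ is then an eigenvector of $B$ with $u_1=1/(2\omega)$.

\step{1}{The band edge for $|\omega|\ge1/4$} Now $x_*\in[-2,2]$. Let $x_i$ be a pole closest to $x_*$, and let $x_j$ be an adjacent pole. Both are within $\OO(\sqrt\varepsilon/n)$ of $x_*$, so $|\nu_i-\nu_j|\lesssim\varepsilon/n^2$. Also $\hat w_i\asymp\varepsilon^{(1+s)/2}/n$. A test energy between $\nu_i$ and $\nu_j$ has $G'\ge\hat w_i/(\nu_i-\nu_j)^2\gtrsim1/g_0(N)$.

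\step{2}{The band edge for $|\omega|\le1/4$} We take $\omega<0$. The other sign is the same after the reflection $j\mapsto n-j$, $E\mapsto2\eta+4-E$. The $\nu_l$ now increase with $l$, and
\[
0\le\nu_l-\eta=(2-x_l)\big(1+4\omega+|\omega|(2-x_l)\big)\lesssim(l/n)^2\big(\varepsilon+(l/n)^2\big).
\]
Let $i<j$ be the two smallest indices in $I$, and let $E\in(\nu_i,\nu_j)$ be a test energy. In the Neumann case $G'\ge\hat w_i/(\nu_j-\nu_i)^2\gtrsim n^3/\varepsilon^2$. In the Dirichlet case the equation $G(E)=1/(2\omega)$ gives
\begin{align*}
\frac{\hat w_i}{E-\nu_i}&=\frac1{2|\omega|}+\sum_{l\in I,\ l>i}\frac{\hat w_l}{\nu_l-E}
\gtrsim\frac1{|\omega|}+\frac1n\sum_{l\in I,\ i<l\le n/2}\frac1{\varepsilon+(l/n)^2}\\
&\gtrsim\frac1{|\omega|}+\frac1{\sqrt\varepsilon}\gtrsim\frac1{|\omega|\sqrt\varepsilon}.
\end{align*}
As $\hat w_i\asymp n^{-3}$, we get $\omega^2G'\gtrsim n^3/\varepsilon$. By \eqref{e:test}, Steps 1 and 2 prove the first claim.

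\step{3}{Pairs of modes} Let $|\omega|\ge1/4$, and let $i,j\in I$ be distinct with $\sigma_i\le\sigma_j$. Write $\delta=\delta_{ij}$ and $X=|x_i-x_j|$. Then $|\nu_i-\nu_j|=|\omega|X\delta$ and $r_{ij}\asymp w_iX^2\delta^2/w_j^2$. In the Neumann case any test energy between $\nu_i$ and $\nu_j$ has $1/G'\lesssim n(\nu_i-\nu_j)^2\asymp r_{ij}$, and we are done.

In the Dirichlet case, \eqref{e:space}, \eqref{e:sep} and \eqref{e:eps} with $x=x_i$ give
\begin{equation}\label{e:far}
r_{ij}\gtrsim\delta^2/n,\qquad\varepsilon\lesssim\sigma_j^2+\delta .
\end{equation}
Let $c$ be a small constant. If $\delta\ge c\sigma_j/n$, then \eqref{e:far} shows $\hat r_{ij}\asymp r_{ij}\gtrsim g_0(N)$, and Step 1 suffices.

So let $\delta<c\sigma_j/n$. Then $\delta\le X/2$, and $x_*$ separates $x_i$ from $x_j$. Among the test energies between $\nu_i$ and $\nu_j$, let $E$ be the closest to $\nu_i$. Let $y$ be the root on the side of $x_i$. No pole lies strictly between $x_i$ and $y$. The numbers $y-x_i$ and $\tilde y-x_j$ have the same sign, and their moduli add up to $\delta$. In particular $\sigma(y)\lesssim\sigma_j\asymp\sigma(\tilde y)$, and $x_j$ is the pole closest to $\tilde y$.

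By Lemma \ref{l:A}(a), $h(\tilde y)$ has the sign of $\tilde y-x_j$, and $|h(\tilde y)|\gtrsim w_j/\delta\gtrsim\sigma_j/c$. Since $h(y)=h(\tilde y)$, Lemma \ref{l:A}(d) applies at $y$. The sign of $h(y)$ shows that the pole closest to $y$ lies on the same side of $y$ as $x_i$, so it is $x_i$. Hence
\begin{equation}\label{e:near}
|y-x_i|\lesssim\frac{w_i\delta}{w_j},\qquad G'(E)\ge\frac{\hat w_i}{\omega^2(y-x_i)^2(\tilde y-x_i)^2}\gtrsim\frac1{r_{ij}}.
\end{equation}
Thus $\rho(E)\lesssim r_{ij}$.

\step{4}{The additional factor in \textup{(D1)}} It remains to consider $\delta<c'w_j$ for a small constant $c'$, since otherwise $\hat r_{ij}\asymp r_{ij}$. Say $i,j\in I_+$. We repeat the construction of Step 3 in the sector $I_0$. This gives an energy $E$ with $H_++H_-=2H_0=0$ for which \eqref{e:near} holds with $G=G_0$.

By Lemma \ref{l:A}(a), both $|h_+(y)|$ and $|h_+(\tilde y)|$ are $\gtrsim w_j/\delta\ge1/c'$. So $|h_-(y)|\lesssim1$ by \eqref{e:h}. The identity \eqref{e:id} now reads $H_-\,(h_+(\tilde y)-h_-(y))=-1/(4\omega)$, whence $0<|H_\pm|\lesssim\delta/w_j$. Finally $U_++U_-=2/\omega$, and \eqref{e:D1} gives
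\[
\rho(E)\asymp H_-^2/G_0'\lesssim r_{ij}\,\delta^2/w_j^2\asymp\hat r_{ij}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:order}]
We may enlarge $K$ so that its interior contains $[-1/4,1/4]$. For fixed $N$, both sides of each claimed estimate are continuous in $\omega$. Since our constants are uniform, we may omit finitely many $\omega$ for each $N$. We thus assume that $\omega\ne0$, that the $\nu_j$ are distinct, and that $g(N)>0$. The last condition holds whenever $\det(e_1,Be_1,\dots,B^{N-1}e_1)\neq0$, and this polynomial in $\omega$ does not vanish at $\omega=0$.

The lower bounds follow from Proposition \ref{p:red}(a), \eqref{e:rhosec}, and Propositions \ref{p:low} (with $\omega_0=1/20$) and \ref{p:D1}. For the upper bounds, Proposition \ref{p:up} gives $\inf_\Sigma\rho\lesssim\varepsilon N^{-3}$. For large $N$, Proposition \ref{p:red}(b) therefore gives $g(N)\lesssim\inf_\Sigma\rho$, and we apply Proposition \ref{p:up} again.
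\end{proof}

\section{Exact asymptotics of the spectral gap}

In this section $\omega\in[-1/4,1/4]$ is fixed. We consider eigenvalues with $\Im\lambda>0$ and put $z=-\lambda^2$, so that
\begin{equation}\label{e:re}
\Re\lambda=-\frac{\Im z}{2\Im\lambda},\qquad z=|\lambda|^2+\OO(\Re\lambda).
\end{equation}
By Theorem \ref{t:order} we have $g(N)>0$, and it suffices to consider eigenvalues with $\Re\lambda\lesssim g_0(N)$. We call these \emph{slow}. By Proposition \ref{p:red}(a), \eqref{e:rhosec} and Proposition \ref{p:D1}, the lower bounds of Proposition \ref{p:low} at $E=|\lambda|^2$ are also lower bounds for $\Re\lambda$.

\subsection{Spectral gap for $|\omega|<1/4$}

\begin{proof}[Proof of Theorem \ref{t:exact}(i)]
\step{1}{Localisation} Let $\lambda$ be slow. By Proposition \ref{p:low}(i), the root of $\nu(\cdot)=|\lambda|^2$ in $[-2,2]$ is within $\OO(n^{-2})$ of $2\varsigma$ for a sign $\varsigma$. Put $d=d_\varsigma$. Since $\nu'(2\varsigma)=-d^2\ne0$, we can write
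\[
z=\nu(y)=E_\varsigma+\varsigma d^2t^2n^{-2}+\OO(n^{-4}),\qquad y=2\varsigma\cos k,\quad k=t/n,
\]
with $t$ in a fixed complex disc. We now find all eigenvalues in such a disc.

\step{2}{The secular equation} The root $\tilde y$ stays away from $[-2,2]$. By \eqref{e:h}, $m_+(\tilde y)$ and $m_-(\tilde y)$ agree up to $\OO(e^{-cn})$ with one analytic function of $\tilde y$, which is independent of $n$ and real for real $\tilde y$. Thus, with $D=1+2\omega y=d^2+\OO(n^{-2})$,
\[
G_\pm=h_\pm(y)/D+\mathcal A+\OO(e^{-cn}),\qquad\mathcal A=\mathcal A_0+\OO(n^{-2}),\quad\mathcal A_0\in\mathbb R .
\]
In the Dirichlet case the analytic function is the solution $m$ of $m+1/m=\tilde y$ with $|m|<1$. At $y=2\varsigma$ it equals $\varsigma(1-d)/(1+d)$. Hence
\begin{equation}\label{e:A0}
\mathcal A_0=\frac{2\varsigma}{d(1+d)},\qquad1-\big(2\omega+i\gamma_a\sqrt{E_\varsigma}\big)\mathcal A_0=\frac1d\Big(1-\frac{2i\varsigma\gamma_a\sqrt{E_\varsigma}}{1+d}\Big).
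\end{equation}
The numbers $1-\theta_a\mathcal A$ stay away from zero. In the Dirichlet case this follows from \eqref{e:A0} or from $\theta_a=0$, and in the Neumann case from $\Im\theta_a\asymp1$. Put
\[
\xi_a=\frac{\theta_a}{D(1-\theta_a\mathcal A)}.
\]

Up to a non-vanishing factor, $\prod_j(\nu_j-z)$ equals $\sin(nk)(\sin k)^{-s}$. By \eqref{e:h} we have $h_++h_-=-2\varsigma(\sin k)^s\cot nk$, and the products $h_\pm\sin(nk)(\sin k)^{-s}$ are bounded. After division by non-vanishing factors, the equation $P(\lambda)=0$ in \eqref{e:sec} becomes
\[
\frac{\sin t}n\big((\sin k)^{-s}-\xi_1\xi_N(\sin k)^s\big)+\frac\varsigma n(\xi_1+\xi_N)\cos t=\OO(e^{-cn}).
\]
Let $\Xi$ be the value at $z=E_\varsigma$ of $\xi_1+\xi_N$ if $s=1$, and of $-1/\xi_1-1/\xi_N$ if $s=-1$. In both cases the equation takes the form
\[
\frac{\sin t}t+\frac{\varsigma\,\Xi}n\cos t=\OO(n^{-2}),
\]
with a holomorphic error. By Rouch\'e's theorem it has one solution near each nonzero multiple $\pi l$ of $\pi$ in the disc, and no others. This solution is $t=\pi l(1-\varsigma\Xi/n)+\OO(n^{-2})$. By \eqref{e:re},
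\[
\Re\lambda=\frac{\pi^2l^2d^2}{n^3}\,\frac{\Im\Xi}{\sqrt{E_\varsigma}}+\OO(n^{-4}).
\]

\step{3}{The constants} At $z=E_\varsigma$ we have $\Im\theta_a=\gamma_a\sqrt{E_\varsigma}$. In the Dirichlet case $\Im\xi_a=\Im\theta_a/(d^2|1-\theta_a\mathcal A_0|^2)$, so $\Im\Xi=\sqrt{E_\varsigma}\,S_\varsigma$ by \eqref{e:A0}. In the Neumann case $\Im(-1/\xi_a)=d^2\Im\theta_a/|\theta_a|^2$ and $\Re\theta_a=1-\varsigma$, so $\Im\Xi=d^2\sqrt{E_\varsigma}\,S_\varsigma$. The claim follows by taking $l=1$ and minimising over $\varsigma$.
\end{proof}

\subsection{Spectral gap in the critical cases $\omega=\pm1/4$}

\begin{proof}[Proof of Theorem \ref{t:exact}(ii)]
Let $\omega=-\varsigma/4$. Then $x_*=2\varsigma$, $\nu(x)=E_\varsigma+\frac\varsigma4(2-\varsigma x)^2$ and $g_0(N)\asymp n^{s-6}$.

\step{1}{Localisation} For a slow eigenvalue, Proposition \ref{p:low}(ii) gives $\tilde\sigma\lesssim1/n$ at $E=|\lambda|^2$. One root has modulus $2+\Delta/2$, so $\Delta\le2\tilde\sigma^2$ and $|E-E_\varsigma|=\Delta^2/16\lesssim n^{-4}$. We can therefore write
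\[
z=E_\varsigma+\frac{\varsigma\zeta}{4n^4},
\]
with $\zeta$ in a fixed complex disc.

\step{2}{The limiting equation} If $\varsigma=-1$ we replace each index $j$ by $n-j$. Then
\[
\nu_j-z=\frac{\varsigma(\zeta_{j,n}-\zeta)}{4n^4},\qquad(2j)^4\le\zeta_{j,n}:=\Big(2n\sin\frac{\pi j}{2n}\Big)^4\longrightarrow(\pi j)^4 .
\]
Let $G_{\rm e},G_{\rm o}$ be the functions $G_\pm$ for even and for odd $j$. By dominated convergence, locally uniformly away from the points $(\pi j)^4$,
\begin{equation}\label{e:lim}
\varsigma n^{s-2}G_{\rm e,o}(z)\longrightarrow\mathcal G_{\rm e,o}(\zeta)=16\sum_{j\text{ even, odd}}\frac{(\pi j)^{1+s}}{(\pi j)^4-\zeta}.
\end{equation}
Here $j\ge1$, except that for $s=-1$ the function $\mathcal G_{\rm e}$ also contains the term $-8/\zeta$ coming from $j=0$. With $\zeta=t^4$, the partial fraction expansions of $\cot$ and $\tan$ give
\[
\mathcal G_{\rm e}=2t^{s-2}\Big(s\coth\frac t2-\cot\frac t2\Big),\qquad\mathcal G_{\rm o}=2t^{s-2}\Big(s\tanh\frac t2+\tan\frac t2\Big).
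\]
The series show that all zeros $\zeta$ of these functions are positive and simple. They are given by $\tan(t/2)=\pm\tanh(t/2)$ with $t>0$, one sign for each function. Together these are the positive roots of $\cos t\cosh t=1$. In particular, a zero of one function is neither a zero nor a pole of the other. At a zero, the $\zeta$-derivative of the vanishing function $\mathcal G$ satisfies
\begin{equation}\label{e:der}
\frac1{\mathcal G'}=\begin{cases}2t^4&\text{if }s=1,\\ 2t^6\tanh^2(t/2)&\text{if }s=-1,\ \mathcal G=\mathcal G_{\rm e},\\ 2t^6\coth^2(t/2)&\text{if }s=-1,\ \mathcal G=\mathcal G_{\rm o}.\end{cases}
\end{equation}
The smallest root $t_1$ lies in $(\pi,2\pi)$, so for $s=-1$ it belongs to $\mathcal G_{\rm e}$. Thus \eqref{e:der} is minimal at $t_1$ in both cases.

In (D1), (D2) and (N2), both $\theta_a$ have nonzero limits. So $n^{2s-4}\mathcal D$ converges to a nonzero multiple of $\mathcal G_{\rm e}\mathcal G_{\rm o}$. We multiply by the finitely many factors $\zeta_{j,n}-\zeta$ that vanish in the disc, as in \eqref{e:sec}, and apply Hurwitz's theorem. It shows that the eigenvalues in the disc converge to the zeros of $\mathcal G_{\rm e}\mathcal G_{\rm o}$, one to each zero.

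\step{3}{The real parts} Consider the eigenvalue that converges to a zero of $\mathcal G\in\{\mathcal G_{\rm e},\mathcal G_{\rm o}\}$, and let $G$ be the corresponding function. The function of the other parity tends to infinity. Dividing $\mathcal D=0$ by it, we find
\[
G(z)=\frac12\Big(\frac1{\theta_1}+\frac1{\theta_N}\Big)+o(1).
\]
On the other hand, dominated convergence as in \eqref{e:lim} gives
\[
\Im G(z)=\Im z\sum_{j\in I}\frac{\hat w_j}{|\nu_j-z|^2}=4n^{6-s}\big(\mathcal G'+o(1)\big)\Im z .
\]
We compare imaginary parts and use \eqref{e:re}. With $\theta_a$ evaluated at $z=E_\varsigma$, this yields
\begin{equation}\label{e:crit}
n^{6-s}\Re\lambda\longrightarrow\frac1{16\,\mathcal G'}\sum_{a\in F}\frac{\gamma_a}{|\theta_a|^2}.
\end{equation}
The sum equals $4S_\varsigma$ in the Dirichlet case and $S_\varsigma$ in the Neumann case. Together with \eqref{e:der}, this proves the claim in (D1), (D2) and (N2).

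In (T) we have $\mathcal D=1-\theta_1G_0$, and $\varsigma G_0/n$ converges to $\mathcal G_0=2t^{-1}(\coth t-\cot t)$. The zeros of $\mathcal G_0$ are given by $\tan t=\tanh t$, $t>0$, and there $1/\mathcal G_0'=t^4$. The same argument, applied to the equation $G_0=1/\theta_1$, gives \eqref{e:crit} with $8\,\mathcal G_0'$ in place of $16\,\mathcal G'$. This completes the proof.
\end{proof}

\section{Spectral gap for $|\omega|>1/4$}

Here $\varepsilon\asymp1$ on $K$, so Theorem \ref{t:order} gives $g(N)\asymp\min\{N^{-3},r(N)\}$.

\begin{proof}[Proof of Theorem \ref{t:super}]
Except for the last sentence of Step 2, we consider (D2), (N2) and (T).

\step{1}{A union bound} We claim that for all $\psi>0$,
\begin{equation}\label{e:union}
\Leb\{\omega\in K:g(N)\le\psi^2N^{-3}\}\lesssim\psi\log N .
\end{equation}
We may assume that $\psi$ is small. For $\omega$ in this set, some pair with $\sigma_i\le\sigma_j$ has $r_{ij}\lesssim\psi^2n^{-3}$. We always have $r_{ij}\gtrsim\delta_{ij}^2n^{-3}$, by \eqref{e:far} in the Dirichlet case and by \eqref{e:space} in the Neumann case. So $\delta_{ij}$ is small, and \eqref{e:eps} with $x=x_i$ forces $\sigma_j\gtrsim1$. It follows that $|x_i-x_j|\gtrsim|i-j|/n$ and $\sigma_i+|x_i-x_j|\gtrsim1$. Since $r_{ij}\gtrsim n\sigma_i^2(x_i-x_j)^2\delta_{ij}^2$, we obtain
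\[
\Big|x_i+x_j+\frac1\omega\Big|\lesssim\frac\psi{n^2\sigma_i|x_i-x_j|}\lesssim\frac\psi{n^2}\Big(\frac1{\sigma_i}+\frac n{|i-j|}\Big).
\]
The sum of the right side over all pairs is $\OO(\psi\log n)$, which proves \eqref{e:union}.

The choice $\psi=1/(Q\log N)$ gives one half of (i). The choice $\psi=N^{-1}(\log N)^{-\alpha/2}$ and the Borel--Cantelli lemma give the second statement of (ii).

\step{2}{Pairs near the critical point} Write $x_*=2\cos\pi\kappa$. The map $\omega\mapsto\kappa$ is a diffeomorphism of $K$ onto a compact interval $K'\subset(0,1)$. For integers $1\le d\le n^{3/5}$ put
\[
\phi_d(\kappa)=\frac n\pi\arccos\frac{\cos\pi\kappa}{\cos(\pi d/n)}.
\]
Let $l$ be an integer closest to $\phi_d$, and write $\|\phi_d\|=|\phi_d-l|$. The indices $i=l-d$ and $j=l+d$ have equal parity. They satisfy $w_i\asymp w_j\asymp1/n$, $|x_i-x_j|\lesssim d/n$, and
\[
\delta_{ij}=4\big|\cos(\pi l/n)\cos(\pi d/n)-\cos\pi\kappa\big|\lesssim\|\phi_d\|/n .
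\]
Therefore
\begin{equation}\label{e:dio}
g(N)\lesssim r_{ij}\lesssim n^{-3}\big(d\,\|\phi_d(\kappa)\|\big)^2 .
\end{equation}
We have $\phi_1=n\kappa+\OO(1/n)$. By Dirichlet's approximation theorem, $\|\phi_1\|\lesssim1/n$ for infinitely many $n$, whatever $\kappa$ is. This proves the first statement of (ii). For the same $n$ we have $\hat r_{ij}\lesssim n^{-2}r_{ij}\lesssim n^{-7}$, which proves the statement on (D1).

\step{3}{A second moment} Fix $Q>0$ and put $\psi=Q/\log n$. Let $\chi$ be smooth and supported in $(-1,1)$, with $0\le\chi\le1$ and $\int\chi=1$. With $d$ running over the integers in $[n^{11/20},n^{3/5}]$, define
\[
f_d(x)=\sum_{l\in\mathbb Z}\chi\Big(\frac{d(x-l)}\psi\Big),\qquad Z(\kappa)=\sum_df_d(\phi_d(\kappa)),\qquad\bar Z=\sum_d\frac\psi d\longrightarrow\frac Q{20}.
\]
If $Z(\kappa)>0$, then $g(N)\lesssim Q^2N^{-3}(\log N)^{-2}$ by \eqref{e:dio}. We shall show that
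\begin{equation}\label{e:var}
\int_{K'}(Z-\bar Z)^2\,d\kappa\le\bar Z+o(1).
\end{equation}
Chebyshev's inequality then gives $\Leb\{Z=0\}\le20/Q+o(1)$. After rescaling $Q$ by a constant, this is the other half of (i).

The Fourier coefficients $\hat f_d(a)=(\psi/d)\hat\chi(a\psi/d)$ satisfy $|\hat f_d(a)|\le\hat f_d(0)=\psi/d$ and $\sum_a|\hat f_d(a)|\lesssim1$. The frequencies $|a|>n^{2/3}$ contribute $\OO(n^{-10})$ to $Z$, by the rapid decay of $\hat\chi$. Up to $o(1)$, the left side of \eqref{e:var} is therefore
\[
\sum_{d,d'}\ \sum_{0<|a|,|a'|\le n^{2/3}}\hat f_d(a)\overline{\hat f_{d'}(a')}\int_{K'}e^{2\pi i(a\phi_d-a'\phi_{d'})}\,d\kappa .
\]
From $\partial_\kappa\phi_d=n\big(1-\sin^2(\pi d/n)/\sin^2(\pi\kappa)\big)^{-1/2}$ we get
\begin{gather*}
\partial_\kappa\phi_d=n+\OO(d^2/n),\qquad\partial_\kappa^2\phi_d=\OO(d^2/n),\\
|\partial_\kappa^2(\phi_d-\phi_{d'})|\lesssim|d^2-d'^2|/n\asymp|\partial_\kappa(\phi_d-\phi_{d'})| .
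\end{gather*}

If $a\ne a'$, the phase has derivative $n(a-a')+\OO(n^{13/15})$ and second derivative $\OO(n^{13/15})$. One integration by parts bounds the integral by $\OO(1/(n|a-a'|))$. These terms contribute $\OO(n^{-2/5}\bar Z\log n)=o(1)$.

If $a=a'$ and $d\ne d'$, one integration by parts bounds the integral by $\OO(n/(|a||d^2-d'^2|))$. These terms contribute
\[
\lesssim\sum_{d<d'}\frac{\psi^2}{dd'}\cdot\frac{n\log n}{d'^2-d^2}\lesssim\psi^2n(\log n)^2\sum_dd^{-3}\lesssim Q^2n^{-1/10}=o(1).
\]

By Parseval's identity, the terms with $a=a'$ and $d=d'$ contribute at most $\sum_d\int_0^1f_d^2\le\bar Z$. This proves \eqref{e:var}.
\end{proof}

\appendix

\section{Estimates near a pole}

\begin{lemm}\label{l:A}
Let $I$ be a sector and $y\in[-22,22]$. Put $\sigma=\sigma(y)$, and let $x_i$ be a pole closest to $y$. In statements about $h$ and $m'$ we assume $y\ne x_i$.
\begin{itemize}
\item[(a)] We have $|y-x_j|\gtrsim\sigma/n$ for $j\in I\setminus\{i\}$, and
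\[
\sum_{j\in I\setminus\{i\}}\frac{\hat w_j}{(y-x_j)^2}\lesssim n\sigma^{s-1},\qquad\Big|h(y)-\frac{\hat w_i}{y-x_i}\Big|\lesssim\sigma^s .
\]
\item[(b)] If $|y|\le2+n^{-2}$, then $\sigma_i\asymp\sigma$ and $|y-x_i|\lesssim\sigma/n$. Otherwise $|y-x_i|\gtrsim\sigma/n$, $\hat w_i(y-x_i)^{-2}\lesssim n\sigma^{s-1}$ and $|h(y)|\lesssim\sigma^s$.
\item[(c)] We have $|m'(y)|\lesssim n\sigma^{-1-s}\big(\sigma^{2s}+h(y)^2\big)$.
\item[(d)] There is $C_0$ such that $|h(y)|\ge C_0\sigma^s$ implies $\sigma_i\asymp\sigma$ and $\frac12\le h(y)(y-x_i)/\hat w_i\le2$.
\end{itemize}
\end{lemm}

\begin{proof}
The reflection $y\mapsto-y$ permutes the sectors, so we may assume $y\ge0$. The angles $\pi j/n$, $j\in I$, come within $2\pi/n$ of every point of $[0,\pi]$, and $\sigma(2\cos k)\asymp\sin k+1/n$. This gives the first sentence of (b).

We claim that for $j\ne i$,
\[
|y-x_j|\gtrsim|j-i|(\sigma+\sigma_j)/n .
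\]
If $y\le2+n^{-2}$, this follows from $|y-x_j|\ge\frac12|x_i-x_j|$ and \eqref{e:space}. Otherwise $i=\min I$, and it follows from $y-x_j\gtrsim\sigma^2+(j/n)^2$. As $\hat w_j\asymp\sigma_j^{1+s}/n$, the $j$-th term of the sum in (a) is then $\OO(n\sigma^{s-1}|j-i|^{-2})$. This proves the first two bounds in (a).

Let $y>2+n^{-2}$. In \eqref{e:h} the number $k$ is imaginary with $|k|\gtrsim1/n$, so $|h(y)|\asymp\sigma^s$. Moreover $\hat w_i\asymp n^{-2-s}$ and $y-x_i\gtrsim\sigma^2$. Since $n\sigma\ge1$, this gives the rest of (b) and the last bound in (a) for such $y$.

The points of $[-2-n^{-2},2+n^{-2}]$ with closest pole $x_i$ form an interval of length $\OO(\sigma_i/n)$. On it, $h(y)-\hat w_i/(y-x_i)$ has derivative $\OO(n\sigma_i^{s-1})$ by the bound on the sum. One endpoint of the interval is the midpoint of two consecutive poles. There $|y-x_i|\asymp\sigma_i/n$, $\sin k\asymp\sigma_i$, and the cotangent in \eqref{e:h} is bounded, so both terms are $\OO(\sigma_i^s)$. This completes the proof of (a).

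For $|y|>2+n^{-2}$, (c) follows from (a) and (b), and the hypothesis of (d) fails if $C_0$ is large. For $|y|\le2+n^{-2}$ we have $\hat w_i\asymp\sigma^{1+s}/n$ and $\hat w_i/(y-x_i)=h(y)+\OO(\sigma^s)$. Together with (a), this gives (c) and (d).
\end{proof}

\begin{thebibliography}{EPRB99}

\bibitem[BLRB00]{BLR}
F.~Bonetto, J.~L. Lebowitz, and L.~Rey-Bellet.
Fourier's law: a challenge to theorists.
In {\em Mathematical Physics 2000}, pages 128--150. Imperial College Press, London, 2000.

\bibitem[BM22]{BM}
S.~Becker and A.~Menegaki.
The optimal spectral gap for regular and disordered harmonic networks of oscillators.
{\em J. Funct. Anal.}, 282(2):109286, 2022.

\bibitem[BMY23]{BMY}
S.~Becker, A.~Menegaki, and J.~Yu.
Spectral analysis and phase transitions for long-range interactions in harmonic chains of oscillators.
arXiv:2309.00945, 2023.

\bibitem[EPRB99]{EPR}
J.-P. Eckmann, C.-A. Pillet, and L.~Rey-Bellet.
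Non-equilibrium statistical mechanics of anharmonic chains coupled to two heat baths at different temperatures.
{\em Comm. Math. Phys.}, 201(3):657--697, 1999.

\bibitem[FS97]{FS}
Y.~V. Fyodorov and H.-J. Sommers.
Statistics of resonance poles, phase shifts and time delays in quantum chaotic scattering: random matrix approach for systems with broken time-reversal invariance.
{\em J. Math. Phys.}, 38(4):1918--1981, 1997.

\bibitem[Hau69]{Hau}
M.~L.~J. Hautus.
Controllability and observability conditions of linear autonomous systems.
{\em Indag. Math.}, 31:443--448, 1969.

\bibitem[KP17]{KP}
P.~Kos and T.~Prosen.
Time-dependent correlation functions in open quadratic fermionic systems.
arXiv:1708.06919, 2017.

\bibitem[Lu26]{Lu}
J.~Lu.
Log-Sobolev inequalities for boundary-driven anharmonic chains.
arXiv:2607.13953, 2026.

\bibitem[Men20]{Men}
A.~Menegaki.
Quantitative rates of convergence to non-equilibrium steady state for a weakly anharmonic chain of oscillators.
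{\em J. Stat. Phys.}, 181(1):53--94, 2020.

\bibitem[MPP02]{MPP}
G.~Metafune, D.~Pallara, and E.~Priola.
Spectrum of Ornstein-Uhlenbeck operators in $L^p$ spaces with respect to invariant measures.
{\em J. Funct. Anal.}, 196(1):40--60, 2002.

\bibitem[Par61]{Par}
S.~V. Parter.
Extreme eigenvalues of Toeplitz forms and applications to elliptic difference equations.
{\em Trans. Amer. Math. Soc.}, 99:153--192, 1961.

\bibitem[PP08]{PP}
T.~Prosen and I.~Pi\v{z}orn.
Quantum phase transition in a far from equilibrium steady state of XY spin chain.
arXiv:0805.2878, 2008.

\bibitem[RBT02]{RBT}
L.~Rey-Bellet and L.~E. Thomas.
Exponential convergence to non-equilibrium stationary states in classical statistical mechanics.
{\em Comm. Math. Phys.}, 225(2):305--329, 2002.

\bibitem[RLL67]{RLL}
Z.~Rieder, J.~L. Lebowitz, and E.~Lieb.
Properties of a harmonic crystal in a stationary nonequilibrium state.
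{\em J. Math. Phys.}, 8(5):1073--1078, 1967.

\bibitem[Vil09]{Vil}
C.~Villani.
Hypocoercivity.
{\em Mem. Amer. Math. Soc.}, 202(950), 2009.

\end{thebibliography}

\end{document}
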